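\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sosdeg}{\textrm{\upshape sos-deg}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Sharp bounds on the sum-of-squares degree\\ of symmetric quadratic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the function $f_k(x)=(|x|-k)(|x|-k-1)$ on $\{0,1\}^n$ has sum-of-squares degree $\sqrt{k(n-k)}\pm O(\sqrt n)$. The best previous bounds were $\Omega(\sqrt{k(n-k)})$, due to Lee, Prakash, de Wolf and Yuen, and $O(\sqrt{kn}\log n)$, due to Kurpisz, Potechin and Wirth. Our bounds give the order of growth for every $k$, and the leading constant whenever $k$ and $n-k$ tend to infinity. They also give the order of the $\ell_\infty$-approximate degree for every error $\eps\le 1/50$, and its leading constant as $\eps\to0$. We extend both bounds to symmetric polynomials of higher degree, and we determine up to a constant factor the sum-of-squares degree of every nonnegative symmetric quadratic function. Applications include a tight bound on the quantum query complexity of computing $f_k$ in expectation.
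\end{abstract}

\section{Introduction}

\subsection{Sums of squares on the boolean hypercube}

A function $f:\{0,1\}^n\to\R_+$ can always be written on the hypercube as $h_1^2+\cdots+h_r^2$ for real polynomials $h_i$ of degree at most $n$. The least $d$ such that all $h_i$ can be taken of degree at most $d$ is the \emph{sum-of-squares (sos) degree} of $f$, denoted $\sosdeg(f)$. It is the level at which the Lasserre--Parrilo hierarchy first certifies that $f$ is nonnegative. We write $\sosdeg_\eps(f,\ell_\infty)$ for the least sos degree of a function that is within $\eps$ of $f$ at every point. With $|x|=\sum_i x_i$, we identify a univariate polynomial $F$ with the symmetric function $x\mapsto F(|x|)$.

The basic test cases are the quadratics
\[
f_k(z)=(z-k)(z-k-1),\qquad k=0,1,\ldots,n-1 .
\]
They are nonnegative on the hypercube only because $|x|$ is an integer. Grigoriev's knapsack bound~\cite{G01} shows that $\sosdeg(f_k)>k$ for $k<n/2$, and the case $k=\lfloor n/2\rfloor$ underlies the lower bound of Lee, Raghavendra and Steurer~\cite{LRS15} on semidefinite extension complexity. Lee, Prakash, de Wolf and Yuen~\cite{LPWY16} proved, for $1\le k\le n-2$ and $0<\eps\le 1/50$, that
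\begin{equation}\label{eq:LPWY}
\Omega\big(\sqrt{k(n-k)}\big)\le\sosdeg_\eps(f_k,\ell_\infty)\le O\big(\sqrt{k(n-k)}+\sqrt{n\log(1/\eps)}\big).
\end{equation}
They asked whether the upper bound is the truth for small $\eps$, and whether their results extend to all symmetric quadratic functions or to larger classes of symmetric functions. Kurpisz, Potechin and Wirth~\cite{KPW21} gave a negative answer to the first question by proving $\sosdeg(f_k)=O(\sqrt{kn}\log n)$ for $1\le k< n/2$. To our knowledge this is still the best bound for $k=o(n/\log^2n)$; it is the one used in the recent work~\cite{KSZ26}. Thus even the order of $\sosdeg(f_1)$ was open.

\subsection{Our results on sum-of-squares degree}

Our main theorem removes the logarithmic factor and identifies the leading constant.

\begin{theorem}[sos degree of $f_k$]\label{thm:main}
There is an absolute constant $C$ such that for all integers $0\le k<n$ and all $0<\eps\le1/50$,
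\begin{enumerate}
\item $\sosdeg_\eps(f_k,\ell_\infty)\ge\big(1-Ce^{-1/(13\eps)}\big)\sqrt{k(n-k)}-C\sqrt n$,
\item $\sosdeg(f_k)\le\sqrt{k(n-k)}+6\sqrt n$.
\end{enumerate}
In particular, $\sosdeg(f_k)=\sqrt{k(n-k)}\pm O(\sqrt n)$.
\end{theorem}

The last statement follows by letting $\eps\to0$. Together with the lower bound in~\eqref{eq:LPWY}, the theorem shows that the error has no effect on the order of the degree.

\begin{corollary}\label{cor:theta}
Uniformly in $1\le k\le n-2$ and $0\le\eps\le1/50$, we have $\sosdeg_\eps(f_k,\ell_\infty)=\Theta(\sqrt{k(n-k)})$. If $\min\{k,n-k\}\to\infty$ and $\eps\to0$, then $\sosdeg_\eps(f_k,\ell_\infty)=(1+o(1))\sqrt{k(n-k)}$.
\end{corollary}

The same methods apply to polynomials of higher degree. The sos degree is then governed by the most central \emph{real} point at which the polynomial is negative. This is an analogue of Paturi's theorem~\cite{P92}, in which the approximate degree of a symmetric boolean function is governed by its most central jump.

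\begin{theorem}[symmetric polynomials]\label{thm:general}
Let $F$ be a real polynomial of degree $\Delta\ge1$ that is nonnegative on $\{0,1,\ldots,n\}$.
\begin{enumerate}
\item If $\xi\in[0,n]$ and $0<\gamma\le1$ satisfy $F(\xi)\le-\gamma\max_{|z-\xi|\le1}|F(z)|$, then
\[
\sosdeg(F)\ge\sqrt{\xi(n-\xi)}-O\big((\Delta+\log(1/\gamma))\sqrt n\big).
\]
\item Let $\kappa=\sup\{\min(\xi,n-\xi):\xi\in[0,n],\ F(\xi)<0\}$, with $\kappa=0$ if the set is empty. Then
\[
\sosdeg(F)\le\sqrt{\kappa(n-\kappa)}+O(\Delta\sqrt n).
\]
\end{enumerate}
\end{theorem}

For example, let $F=f_{k_1}\cdots f_{k_r}$ with distinct $k_l$. Item~1 applies at each $\xi=k_l+1/2$ with $\gamma=3^{-2r}$, so $\sosdeg(F)=\max_l\sqrt{k_l(n-k_l)}\pm O(r\sqrt n)$. Multiplying certificates for the factors would give the sum in place of the maximum.

Some dependence on $\gamma$ is necessary, since a very shallow dip below zero is easier to handle. For quadratics we determine this dependence in the whole range.

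\begin{theorem}[all symmetric quadratics]\label{thm:quad}
Let $1\le k\le(n-1)/2$ be an integer, let $k\le a<b\le k+1$, and let $F(z)=(z-a)(z-b)$. Put $\lambda=1-\big(\sqrt{F(k)}+\sqrt{F(k+1)}\big)^2\in(0,1]$. Then, with absolute implied constants,
\[
\sosdeg(F)=\Theta\big(k+\lambda^{1/(2k)}\sqrt{kn}\big).
\]
Up to scaling and the reflection $z\mapsto n-z$, every other quadratic that is nonnegative on $\{0,\ldots,n\}$ has sos degree at most $2$.
\end{theorem}

For instance, $f_k+\eta$ has $\lambda=1-4\eta$ when $0\le\eta<1/4$.

We briefly describe the proof of Theorem~\ref{thm:main}. The lower bound starts, as in~\cite{LPWY16}, by splitting Blekherman's decomposition of a symmetric sum of squares into two parts. From these we build a polynomial that is small at the integers and large at $k+1/2$. In place of Paturi's inequality, which loses a constant factor, we use the difference operator of the discrete Chebyshev polynomials. On polynomials of degree $D$ its eigenvalues are at most $D(D+1)$, while an alternating sequence concentrated near $k$ is almost an eigenvector with eigenvalue $4k(n-k)$. The resulting threshold $D=2\sqrt{k(n-k)}$ is familiar from Rakhmanov's work~\cite{R07} on polynomials bounded at equally spaced points.

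For the upper bound we follow~\cite{KPW21} in subtracting explicit sums of squares from $f_k$ until the remainder can be certified by the Markov--Luk\'acs theorem. Their construction multiplies a falling factorial by a polynomial that damps its growth, and the damping costs the factor $\log n$. We instead put the required integer zeros into a Blaschke product, which has modulus one on the relevant interval and needs no damping. The main step is to turn this rational function into a polynomial with the same zeros and nearly optimal degree.

\subsection{Applications}

\subsubsection{Quantum query complexity in expectation}
By a theorem of Kaniewski, Lee and de Wolf~\cite{KLW15}, $\sosdeg(f)$ is the number of quantum queries needed to output a nonnegative random variable with mean $f(x)$. So $f_k$ can be computed \emph{exactly} in expectation with $\sqrt{k(n-k)}+6\sqrt n$ queries, and this is optimal up to $O(\sqrt n)$. The same leading term appears in recent work of Deng et al.~\cite{DHL26} as the travel time of a quantum walk, which they use to compute the Hamming weight with bounded error.

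\subsubsection{The sum-of-squares rank of two covering problems}
Consider minimizing $|x|$ over $\{0,1\}^n$ subject to $|x|\ge q$, where $0<q<\lfloor n/2\rfloor$ has fractional part $\hat q\neq0$. Kurpisz, Slot and Zaytsev~\cite[Section~4.2]{KSZ26} bound the sos rank of this problem by $O(\sqrt n\log(2/\hat q)+\sqrt{n\lfloor q\rfloor}\log n)$. In their proof, the second term is the cost of certifying one quadratic with roots in $[\lfloor q\rfloor,\lceil q\rceil]$. Substituting Theorem~\ref{thm:quad} at that step gives $O(\sqrt n\log(2/\hat q)+\sqrt{n\lfloor q\rfloor})$.

The set cover instance of Bienstock and Zuckerberg~\cite{BZ04} asks to minimize $|x|$ subject to $\sum_{i\ne j}x_i\ge1$ for all $j$. Its sos rank was known to lie between $\Omega(\sqrt n)$~\cite{K19} and $O(\sqrt n\log n)$~\cite{KPW21}. A simple case of our subtraction argument closes the gap.

\begin{theorem}\label{thm:cover}
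The sos rank of the Bienstock--Zuckerberg instance is $\Theta(\sqrt n)$.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:lower} proves the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:general}, and Section~\ref{sec:upper} proves their upper bounds. Section~\ref{sec:quad} proves Theorem~\ref{thm:quad}, and Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}.

\section{Lower bounds}\label{sec:lower}

All implied constants in this paper are absolute. We use the notation
\[
\ff{z}{j}=z(z-1)\cdots(z-j+1),\qquad w_j(z)=\ff{z}{j}\,\ff{(n-z)}{j}.
\]

\begin{remark}\label{rem:flip}
Complementing all bits shows that $F(z)$ and $F(n-z)$ have the same exact and approximate sos degrees. This exchanges $f_k$ with $f_{n-1-k}$, so it is enough to treat $k\le(n-1)/2$. Indeed, passing from $k>(n-1)/2$ to $n-1-k$ does not increase $\sqrt{k(n-k)}$, and $\sqrt{y(n-y)}$ changes by at most $\sqrt n$ when $y\in[0,n]$ changes by at most $1$.
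\end{remark}

\subsection{Lower bound preliminaries}

The following structure theorem is due to Blekherman; a proof is in~\cite[Appendix~B]{LPWY16}.

\begin{theorem}[Blekherman]\label{thm:B}
Let $h$ be a sum of squares of $n$-variate polynomials of degree at most $d\le n/2$. On the hypercube, the average of $h$ over all permutations of the variables equals $\tilde h(|x|)$, where $\tilde h=\sum_{j=0}^d w_jq_j$ and each $q_j$ is a sum of squares of univariate polynomials of degree at most $d-j$.
\end{theorem}

Given an integer $0\le k\le(n-1)/2$, split this sum as
\begin{equation}\label{eq:split}
\tilde h=g_1+g_2,\qquad g_1=\sum_{j\le k+1}w_jq_j,\qquad g_2=\sum_{j\ge k+2}w_jq_j .
\end{equation}
The signs and zeros of the $w_j$ give three properties.
\begin{enumerate}
\item[(a)] $g_1\ge0$ on the real interval $(k,k+1)$.
\item[(b)] $g_2$ is divisible by $\ff{z}{k+2}$, and $g_2=0$ unless $d\ge k+2$.
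\item[(c)] $0\le g_2(i)\le\tilde h(i)$ for $i\in\{0,\ldots,n\}$.
\end{enumerate}

We need the standard growth bound in terms of the Chebyshev polynomial $T_D$, and a rescaled Fej\'er kernel.

\begin{fact}[see \cite{Riv69}]\label{fact:cheb}
If $p$ has degree at most $D$ and $|p|\le1$ on $[-1,1]$, then for real $|y|\ge1$,
\[
|p(y)|\le T_D(|y|)\le\min\big\{(2|y|)^D,\ e^{D\sqrt{2(|y|-1)}}\big\}.
\]
\end{fact}

\begin{lemma}\label{lem:fejer}
For each $\mu>0$ there is a polynomial $S_\mu$ of degree at most $\sqrt{n/\mu}$ such that $S_\mu(0)=1$ and, for $0<y\le n$,
\[
0\le S_\mu(y)\le\min\{1,\mu/y\},\qquad |S_\mu'(y)|\le 2/\mu,\qquad |S_\mu''(y)|\le4/\mu^2 .
\]
\end{lemma}

\begin{proof}
Let $N=\lceil\sqrt{n/\mu}\,\rceil$ and $S_\mu(y)=n\big(1-T_N(1-2y/n)\big)/(2N^2y)$. This is a polynomial of degree $N-1$. At $y=n\sin^2\theta$ it equals $\big(\sin(N\theta)/(N\sin\theta)\big)^2$, which gives the claims on its values. The derivative bounds follow by applying Markov's inequality on $[0,n]$ twice.
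\end{proof}

\subsection{Polynomials with a spike between two integers}

The next lemma is the source of the sharp constant. Its test vector is a localized form of the alternating weights that represent Grigoriev's functional~\cite{G01,KLM16}.

\begin{lemma}\label{lem:spike}
Let $1\le k\le(n-1)/2$ be an integer, $\xi\in(k,k+1)$, and $1\le s\le k^{1/3}$. Let $W=\{i\in\Z:|i-k-\frac12|<s\}$. Suppose that a real polynomial $P$ of degree $D$ satisfies
\[
P(\xi)=1,\qquad |P(i)|\le1\ \text{ for } i\in\{0,\ldots,n\},\qquad \sum_{i\in W}\frac{|P(i)|}{|i-\xi|}\le\frac12 .
\]
Then $D+1\ge2\big(1-O(s^{-3/2})\big)\sqrt{k(n-k)}$.
\end{lemma}

\begin{proof}
Put $\Lambda=4k(n-k)$. We may assume $D(D+1)<\Lambda$, and in particular $D<n$. We work in $\R^{\{0,\ldots,n\}}$ with the standard inner product. Note that $W\subseteq\{0,\ldots,n\}$.

Let $\beta(z)=z(n+1-z)$ and define
\[
(\cL u)(i)=\beta(i)\big(u(i)-u(i-1)\big)+\beta(i+1)\big(u(i)-u(i+1)\big).
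\]
Since $\beta(0)=\beta(n+1)=0$, this is a well-defined symmetric operator. It maps $z^l$ to $l(l+1)z^l$ plus terms of lower degree. So it preserves the space of polynomials of degree at most $D$, and its eigenvalues there are at most $D(D+1)$. Any $u$ in this space can therefore be written as $(\Lambda-\cL)\tilde u$ with $\|\tilde u\|\le\|u\|/(\Lambda-D(D+1))$. It follows that for every vector $v$,
\begin{equation}\label{eq:resolvent}
\big(\Lambda-D(D+1)\big)\,|\langle u,v\rangle|\le\|u\|\cdot\|(\Lambda-\cL)v\| .
\end{equation}

Let $\delta=(\xi-k)(k+1-\xi)\le1/4$. We apply~\eqref{eq:resolvent} to
\[
u(z)=\delta\,\frac{1-P(z)}{z-\xi},\qquad v(i)=(-1)^i\varphi(i),\qquad
\varphi(i)=\begin{cases}\cos^2\!\big(\frac{\pi(i-k-1/2)}{2s}\big)&i\in W,\\ 0&i\notin W.\end{cases}
\]
Here $u$ is a polynomial because $P(\xi)=1$. We estimate the three quantities in turn.

First, $\sum_{i\in\Z}(i-\xi)^{-2}=\pi^2/\sin^2(\pi\xi)$ and $|\sin(\pi\xi)|\ge\pi\delta$, so $\|u\|\le2$.

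Second, consider $\sum_i v(i)/(i-\xi)$, and put $y=k+1-\xi\in(0,1)$. The terms with $i\ge k+1$ alternate in sign and decrease in absolute value, and $\varphi(k+1)\ge1/2$. So their sum has sign $(-1)^{k+1}$ and absolute value at least
\[
\frac12\Big(\frac1y-\frac1{y+1}\Big)\ge\frac1{4y}.
\]
Likewise, the sum of the terms with $i\le k$ has sign $(-1)^{k+1}$ and absolute value at least $1/(4(1-y))$. The whole sum thus has absolute value at least $1/(4\delta)$. By the last hypothesis on $P$,
\[
|\langle u,v\rangle|\ge\frac14-\frac\delta2\ge\frac18 .
\]

Third, $(\cL-\Lambda)v$ is supported on $O(s)$ points, all within $s+2$ of $k$. At these points $\beta(i)$ and $\beta(i+1)$ equal $k(n-k)+O(sn)$, so
\[
(-1)^i\big((\cL-\Lambda)v\big)(i)=k(n-k)\big(\varphi(i+1)-2\varphi(i)+\varphi(i-1)\big)+O(sn).
\]
The function $\varphi$ is the restriction to $\Z$ of a function whose derivative is $O(s^{-2})$-Lipschitz, so the second difference is $O(s^{-2})$. Also $sn\le kn/s^2\le\Lambda/s^2$. Hence $\|(\Lambda-\cL)v\|=O(\Lambda s^{-3/2})$.

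Now~\eqref{eq:resolvent} gives $D(D+1)\ge\Lambda(1-O(s^{-3/2}))$. Taking square roots proves the lemma.
\end{proof}

\subsection{Lower bound for exact sos degree}

\begin{proof}[Proof of Theorem~\ref{thm:general}, item~1]
We have $F(\xi)<0$, so $\xi$ is not an integer. By Remark~\ref{rem:flip} assume $\xi\le n/2$, and let $k=\lfloor\xi\rfloor\le(n-1)/2$ and $d=\sosdeg(F)$. The claim is trivial if $k=0$, if $\Delta>n$, or if $d>n/2$. Otherwise Theorem~\ref{thm:B} applies, and $\tilde h=F$ because both have degree at most $n$ and they agree at $n+1$ points. In the splitting~\eqref{eq:split}, property~(a) gives $g_2(\xi)\le F(\xi)<0$. Define
\[
P(z)=\frac{g_2(z)}{g_2(\xi)}\,S_{1/4}(z-\xi)^\nu,\qquad \nu=\Delta+2+\lceil\log_4(1/\gamma)\rceil .
\]
Then $P(\xi)=1$, and $P$ vanishes at $0,\ldots,k+1$ by~(b). For an integer $k+2\le i\le n$ put $y=i-\xi>1$. By~(c) and Fact~\ref{fact:cheb}, we have $0\le g_2(i)\le F(i)\le\gamma^{-1}(2y)^\Delta|F(\xi)|$. Therefore
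\[
|P(i)|\le\gamma^{-1}(2y)^\Delta(4y)^{-\nu}\le\frac1{16y^2}.
\]
So Lemma~\ref{lem:spike} applies with $s=k^{1/3}$, and it gives $\deg P\ge2\sqrt{k(n-k)}-O(\sqrt n)$. On the other hand, $\deg P\le2d+2\nu\sqrt n$. Replacing $k$ by $\xi$ costs at most another $\sqrt n$.
\end{proof}

\subsection{Lower bound for $\ell_\infty$-approximate sos degree}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item~1]
We may assume $1\le k\le(n-1)/2$ and $d:=\sosdeg_\eps(f_k,\ell_\infty)\le n/2$. Apply Theorem~\ref{thm:B} to an optimal approximation. Averaging does not increase the error, so $|\tilde h(i)-f_k(i)|\le\eps$ for $i\in\{0,\ldots,n\}$. With $\xi=k+1/2$ and the splitting~\eqref{eq:split}, let
\[
Q(z)=\tilde h(z)-f_k(z)-g_2(z)\,S_{1/4}(z-\xi)^3 .
\]
By~(a), $Q(\xi)=g_1(\xi)+1/4\ge1/4$. We check the hypotheses of Lemma~\ref{lem:spike} for $P=Q/Q(\xi)$.

For integers $0\le i\le k+1$, property~(b) gives $|P(i)|\le4\eps$. For integers $k+2\le i\le n$ put $y=i-\xi\ge3/2$. Property~(c) gives $0\le g_2(i)\le y^2-1/4+\eps\le y^2$, so
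\[
|P(i)|\le4\big(\eps+y^2(4y)^{-3}\big)=4\eps+\frac1{16y}\le1 .
\]
Take $s=\min\{k^{1/3},\frac12e^{7/(128\eps)-2}\}$. We have $s\ge1$, because $7\cdot50/128>2+\ln2$. Since $\sum_{i\in W}|i-\xi|^{-1}\le2(2+\ln(2s))$,
\[
\sum_{i\in W}\frac{|P(i)|}{|i-\xi|}\le8\eps\big(2+\ln(2s)\big)+\frac1{16}\sum_{l\ge1}\frac1{(l+1/2)^2}\le\frac7{16}+\frac1{16}=\frac12 .
\]
So the lemma applies. Finally, $\deg P\le2d+2+6\sqrt n$ and $s^{-3/2}\le k^{-1/2}+O(e^{-1/(13\eps)})$, which yields the stated bound.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Upper bound preliminaries}

The sos degree of a sum is at most the maximum of the sos degrees, and that of a product is at most their sum. On the hypercube,
\[
\ff{|x|}{j}=\sum(x_{a_1}\cdots x_{a_j})^2,\qquad w_j(|x|)=2^{-j}\sum\prod_{l=1}^j(x_{a_l}-x_{b_l})^2,
\]
where both sums range over ordered tuples of distinct indices. Hence $\ff zj$ and $w_j$ have sos degree at most $j$. We also use two known results.

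\begin{fact}[Markov--Luk\'acs, see {\cite[Section~1.21]{Sz75}}]\label{fact:ML}
Let $a<b$. A polynomial of degree at most $2m$ that is nonnegative on $[a,b]$ equals $\sigma_0+(z-a)(b-z)\sigma_1$, where $\sigma_0$ and $\sigma_1$ are sums of squares of polynomials of degree at most $m$ and $m-1$, respectively.
\end{fact}

\begin{fact}[Sakaue, Takeda, Kim and Ito \cite{STKI17}, extending \cite{FSP16}]\label{fact:half}
A polynomial of degree $\Delta$ that is nonnegative on $\{0,1\}^n$ has sos degree at most $\lceil(n+\Delta-1)/2\rceil$.
\end{fact}

\begin{lemma}\label{lem:certify}
Let $0\le j<n/2$ be an integer. Suppose that $G$ has degree at most $2d$, is nonnegative on the real interval $[j,n-j]$, and vanishes at all points of $\{0,\ldots,n\}$ outside this interval. Then $\sosdeg(G)\le d$.
\end{lemma}

\begin{proof}
Write $G=w_jr$. Since $w_j>0$ on $[j,n-j]$, the polynomial $r$ is nonnegative there, and it has degree at most $2(d-j)$. Fact~\ref{fact:ML} gives $G=w_j\sigma_0+w_{j+1}\sigma_1$, and both terms have sos degree at most $d$.
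\end{proof}

\subsection{Bounded polynomials with prescribed zeros}

We first show how to replace a Blaschke product by a bounded polynomial with the same zeros. Truncating its Taylor series would move the zeros, so we correct the truncation by solving a pair of equations for a Hankel operator of small norm. Such equations are a standard device in the theory of orthogonal polynomials on the unit circle; see for example~\cite{GC79}.

\begin{lemma}\label{lem:blaschke}
Let $R>1$, let $\rho_1,\ldots,\rho_r\in(-1/R,1/R)$, and put $B(\zeta)=\prod_l\frac{\zeta-\rho_l}{1-\rho_l\zeta}$. Suppose that $m\ge0$ is an integer with $|B(\zeta)|\le R^m/4$ for all $|\zeta|=R$. Then there is a real polynomial $p$ of degree at most $m$ that vanishes at every $\rho_l$ and satisfies $p(1)=1$ and $|p(\zeta)|\le2$ for $|\zeta|=1$.
\end{lemma}

\begin{proof}
For a function $u=\sum_{l\in\Z}u_l\zeta^l$ with real coefficients that is holomorphic on $1/R<|\zeta|<R$, write
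\[
u^*(\zeta)=u(1/\zeta),\qquad [u]_+=\sum_{l\ge1}u_l\zeta^l,\qquad \|u\|^2=\sum_{l\in\Z}u_l^2R^{2l}.
\]
Thus $\|u\|^2$ is the limit of the mean of $|u|^2$ over circles whose radius increases to $R$. The function $V=\zeta^{-m}B$ is holomorphic on a neighborhood of the closed annulus. It satisfies $VV^*=1$, and $|V|\le1/4$ on $|\zeta|=R$. Hence $\|Vu\|\le\|u\|/4$.

Let $\mathcal H$ be the Hilbert space of all $u$ with $u=[u]_+$ and $\|u\|<\infty$, and let $\Gamma=\sum_{l\ge0}R^{-2l}$. For $u\in\mathcal H$ we have $\|u^*\|\le\|u\|$, and Cauchy--Schwarz gives $|u|\le\sqrt\Gamma\,\|u\|$ on the unit circle. In particular, the operator $Hu=[Vu^*]_+$ on $\mathcal H$ has norm at most $1/4$.

Let $G=\sum_{l\ge0}R^{-2l}\zeta^l$. Then $\|G\|^2=G(1)=\Gamma$, and $|G|\le\Gamma$ on the unit circle. Define $b=(I-H^2)^{-1}[VG]_+$ and $c=Hb$. These satisfy
\[
b=[VG]_++Hc,\qquad \|b\|\le\tfrac4{15}\sqrt\Gamma,\qquad\|c\|\le\tfrac1{15}\sqrt\Gamma .
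\]
Now put $g=G+c^*-V^*b$. We compute
\[
[g^*]_+=c-Hb=0,\qquad [Vg]_+=[VG]_++Hc-b=0 .
\]
By the first identity, $g$ extends holomorphically to $|\zeta|<R$. So $Bg$ is holomorphic on this disk and vanishes at every $\rho_l$. By the second identity, $Bg=\zeta^mVg$ contains no power of $\zeta$ above $m$. Hence $Bg$ is a real polynomial of degree at most $m$.

On the unit circle $|B|=|V^*|=1$, so $|Bg|=|g|$ and $|g-G|\le\sqrt\Gamma(\|b\|+\|c\|)\le\Gamma/3$. Thus $|Bg|\le4\Gamma/3$ on the circle, while $|B(1)g(1)|\ge2\Gamma/3$. Take $p=Bg/(B(1)g(1))$.
\end{proof}

Next we choose the zeros to be the images of the integers under the Joukowski map. The term $\sqrt{j(n-j)}$ arises here from an elementary integral.

\begin{lemma}\label{lem:plateau}
For each integer $0\le j<n/2$ there is a real polynomial $P_j$ of degree at most $2\sqrt{j(n-j)}+3\sqrt n+1$ with the following properties.
\begin{enumerate}
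\item $P_j(j)=1$, and $0\le P_j\le4$ on the real interval $[j,n-j]$.
\item $P_j$ vanishes at all points of $\{0,\ldots,n\}$ outside $[j,n-j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P_0=1$, and assume from now on that $j\ge1$, so $n\ge3$. Put $L=n/2-j>0$ and substitute
\[
z=\frac n2-\frac L2\Big(\zeta+\frac1\zeta\Big).
\]
This maps the unit circle onto $[j,n-j]$, and $\zeta=1$ to $z=j$. For $l=1,\ldots,j$ define $a_l>0$ by $\cosh a_l=1+l/L$. The points $\zeta=e^{-a_l}$ and $\zeta=-e^{-a_l}$ are mapped to $j-l$ and $n-j+l$, respectively.

We have $\coth a_l=(L+l)/\sqrt{(L+l)^2-L^2}$. This expression decreases in $l$, so
\begin{equation}\label{eq:coth}
\sum_{l=1}^j\coth a_l\le\int_0^j\frac{(L+y)\,dy}{\sqrt{(L+y)^2-L^2}}=\sqrt{(n/2)^2-L^2}=\sqrt{j(n-j)} .
\end{equation}
Moreover, $\coth^2a_l\le1+L/(2l)\le n/(2l)$. Define $t$ by $\tanh t=1/\sqrt n$, so that $t\ge1/\sqrt n$, and put $R=e^t$. Then
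\[
y_l:=\tanh t\,\coth a_l\le(2l)^{-1/2}<1,
\]
and in particular $e^{-a_l}<1/R$.

Let $B$ be the Blaschke product with the $2j$ zeros $\pm e^{-a_l}$. For real $\varrho$ we have the identity $|\omega-\varrho|^2-|1-\varrho\omega|^2=(|\omega|^2-1)(1-\varrho^2)$. It shows that on $|\zeta|=R$ each pair of factors of $B$ is largest at $\zeta=R$, so
\[
\left|\frac{\zeta^2-e^{-2a_l}}{1-e^{-2a_l}\zeta^2}\right|\le\frac{\sinh(a_l+t)}{\sinh(a_l-t)}=\frac{1+y_l}{1-y_l}.
\]
For $0\le y\le1/\sqrt2$ we have $\ln\frac{1+y}{1-y}\le2y+\frac43y^3$. Using~\eqref{eq:coth} and $\sum_{l\ge1}(2l)^{-3/2}<1$, we get
\[
\ln|B(\zeta)|\le\frac{2\sqrt{j(n-j)}}{\sqrt n}+\frac43\qquad\text{for }|\zeta|=R .
\]
Let $m=\lceil2\sqrt{j(n-j)}+3\sqrt n\,\rceil$. The right-hand side is at most $mt-5/3<\ln(R^m/4)$, so Lemma~\ref{lem:blaschke} provides a polynomial $p$ of degree at most $m$.

The product $p(\zeta)p(1/\zeta)$ is a polynomial of degree at most $m$ in $\zeta+1/\zeta$, and hence in $z$. Call it $P_j(z)$. It equals $|p(\zeta)|^2$ on the unit circle, which gives item~1. It vanishes at $\zeta=\pm e^{-a_l}$, which gives item~2.
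\end{proof}

\subsection{Upper bound for exact sos degree}

\begin{theorem}\label{thm:upper}
Let $k\ge0$ be an integer with $k+1<n/2$. Suppose that $F$ has degree at most $\Delta$, and is nonnegative on $\{0,\ldots,n\}$ and on the real interval $[k+1,n-k-1]$. Then
\[
\sosdeg(F)\le\sqrt{k(n-k)}+\big(\Delta+\tfrac72\big)\sqrt n+\Delta+1 .
\]
\end{theorem}

\begin{proof}
Let $E=\{0,\ldots,k\}\cup\{n-k,\ldots,n\}$, $I=[k+1,n-k-1]$ and $X=E\cup I$.

\paragraph{Reduction to integer roots.}
The polynomials of degree at most $\Delta$ that are nonnegative on $X$ form a closed pointed convex cone. So we may assume that $F$ spans an extreme ray of this cone. Write $F=F_1F_2$, where $F_1$ has all its roots in $X$ and $F_2$ has none there. Since $X$ is compact, $F\pm\eta F_1=F\cdot(1\pm\eta/F_2)$ lies in the cone for small $\eta>0$. Extremality then forces $F_2$ to be constant.

Roots in the interior of $I$ have even multiplicity. Hence $F=Q^2F_0$, where $F_0$ is nonnegative on $X$ and has only integer roots. The factor $Q^2$ adds at most $\deg Q$ to the sos degree and adds $2\deg Q$ to the degree, so it suffices to treat $F_0$. Constants being trivial, we assume from now on that $\Delta\ge1$ and that all roots of $F$ are integers. Then for any integer $j$ with $F(j)\ne0$ and any real $z$ with $|z-j|\ge1$,
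\begin{equation}\label{eq:growth}
|F(z)/F(j)|\le(1+|z-j|)^\Delta\le(2|z-j|)^\Delta .
\end{equation}

\paragraph{One peak for each point of $E$.}
Let $d$ be the integer part of the bound in the theorem. Put $S=S_{1/4}$ and $J=\{j\in E:F(j)>0\}$. For $j\in J$ define
\[
\phi_j(z)=\frac{F(z)^2}{F(j)}\cdot\begin{cases}P_j(z)\,S(z-j)^{\Delta+2}&\text{if }j\le k,\\ P_{n-j}(n-z)\,S(j-z)^{\Delta+2}&\text{if }j\ge n-k.\end{cases}
\]
The degree of $\phi_j$ is an integer no larger than
\[
2\sqrt{k(n-k)}+3\sqrt n+1+2(\Delta+2)\sqrt n+2\Delta,
\]
so it is at most $2d$. Lemma~\ref{lem:certify}, applied with $\min\{j,n-j\}$, shows that $\sosdeg(\phi_j)\le d$. Also $\phi_j(j)=F(j)$.

Let $z\in X\setminus\{j\}$, so that $y=|z-j|\ge1$. If $z$ lies outside the closed interval with endpoints $j$ and $n-j$, then $\phi_j(z)=0$. Otherwise Lemma~\ref{lem:fejer}, Lemma~\ref{lem:plateau} and~\eqref{eq:growth} give
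\[
0\le\phi_j(z)\le4\,(4y)^{-\Delta-2}(2y)^\Delta F(z)\le\frac{F(z)}{8y^2}.
\]
Summing over $j$ and using $\frac18\cdot\frac{\pi^2}3<\frac12$, we obtain
\begin{equation}\label{eq:dominant}
\sum_{j\in J\setminus\{z\}}\phi_j(z)\le\frac{F(z)}2\qquad\text{for all }z\in X .
\end{equation}

\paragraph{Subtracting the peaks.}
Consider the map that sends $\alpha\in[0,1]^J$ to the vector with entries
\[
1-\sum_{j\in J\setminus\{i\}}\alpha_j\frac{\phi_j(i)}{F(i)},\qquad i\in J .
\]
By~\eqref{eq:dominant} it maps $[0,1]^J$ into itself and is a contraction in the maximum norm. Let $\alpha$ be its fixed point, and put $G=F-\sum_{j\in J}\alpha_j\phi_j$.

The polynomial $G$ vanishes on $J$ by the choice of $\alpha$. It vanishes on $E\setminus J$ because $F$ divides every $\phi_j$. On $I$ we have $G\ge F/2\ge0$ by~\eqref{eq:dominant}. Lemma~\ref{lem:certify}, applied with $k+1$, gives $\sosdeg(G)\le d$. Hence $F=G+\sum_j\alpha_j\phi_j$ has sos degree at most $d$.
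\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item~2]
Assume $k\le(n-1)/2$. If $n\le36$, then $\sosdeg(f_k)\le n\le6\sqrt n$. If $k+1\ge n/2$, then Fact~\ref{fact:half} gives $\sosdeg(f_k)\le k+2\le\sqrt{k(n-k)}+2$. In the remaining case, Theorem~\ref{thm:upper} with $\Delta=2$ gives the bound $\sqrt{k(n-k)}+\frac{11}2\sqrt n+3$, and $3\le\sqrt n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, item~2]
Let $k=\lfloor\kappa\rfloor$. If $k+1<n/2$, then $F\ge0$ on $[k+1,n-k-1]$ and Theorem~\ref{thm:upper} applies. Otherwise $\sqrt{\kappa(n-\kappa)}\ge\kappa\ge n/2-1$, and Fact~\ref{fact:half} suffices.
\end{proof}

\section{General symmetric quadratic functions}\label{sec:quad}

In this section we prove Theorem~\ref{thm:quad}. Let $F$ be a quadratic that is nonnegative on $\{0,\ldots,n\}$. If $F\ge0$ on all of $[0,n]$, then $\sosdeg(F)\le1$ by Lemma~\ref{lem:certify}. Otherwise $F$ is convex and has two distinct roots in some interval $[k,k+1]\subseteq[0,n]$. After scaling and reflection, $F=(z-a)(z-b)$ with $k\le a<b\le k+1$ and $k\le(n-1)/2$.

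The AM--GM inequality gives $\sqrt{F(k)}+\sqrt{F(k+1)}<1$, so $0<\lambda\le1$. Choose $\xi\in[k,k+1]$ with $\sqrt{1-\lambda}\,(\xi-k)=\sqrt{F(k)}$. Then
\begin{equation}\label{eq:convex}
F(z)=\lambda f_k(z)+(1-\lambda)(z-\xi)^2,
\end{equation}
since both sides are monic quadratics that agree at $k$ and $k+1$. For $k=0$ we have $f_0=\ff z2$, so $\sosdeg(F)\le2$. From now on let $k\ge1$.

\subsection{Lower bound}

We combine the following theorem with Chebyshev extrapolation, as was done for small-error quantum search in~\cite{BCWZ99}.

\begin{theorem}[Coppersmith and Rivlin \cite{CR92}]\label{thm:CR}
There is an absolute constant $C_0$ such that a polynomial of degree at most $D\le N$ that is bounded in absolute value by $1$ on $\{0,\ldots,N\}$ is bounded in absolute value by $C_0e^{C_0D^2/N}$ on $[0,N]$.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:quad}]
Let $D=2\,\sosdeg(F)$. Since $k+\lambda^{1/(2k)}\sqrt{kn}\le2\sqrt{kn}$, we may assume $D\le\sqrt{kn}/2\le n/2$. Theorem~\ref{thm:B} and~\eqref{eq:split} give $F=g_1+g_2$, with $g_2\le F$ on $(k,k+1)$. In particular $g_2\ne0$, so $D\ge2k+4$ by~(b). It remains to show that $D=\Omega(\lambda^{1/(2k)}\sqrt{kn})$.

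Write $g_2=\ff z{k+2}\,r=f_k\,\ff zk\,r$. Dividing $g_2\le F$ by $f_k<0$ and using~\eqref{eq:convex}, we get
\[
\ff zk\,r(z)\ge\lambda-(1-\lambda)\frac{(z-\xi)^2}{|f_k(z)|}\qquad\text{for }k<z<k+1 .
\]
The last term tends to $0$ as $z\to\xi$, also when $\xi$ is an endpoint. Hence $r(\xi)\ge\lambda/(k+1)!\ge\lambda(2k)^{-k}$.

Let $M=\lceil k^2n/D^2\rceil$. The bounds on $D$ give $4k\le M\le n/2$ and $M\le2k^2n/D^2$. For an integer $i\in[M,n]$, property~(c) gives $0\le g_2(i)\le F(i)\le(i-k)^2\le2f_k(i)$. Therefore
\[
0\le r(i)\le2/\ff ik\le2(2/M)^k .
\]
Apply Theorem~\ref{thm:CR} with $N=n-M\ge n/2$. As $D^2/N\le k/2$, we obtain $|r|\le e^{O(k)}M^{-k}$ on the real interval $[M,n]$. By Fact~\ref{fact:cheb}, passing from this interval to the point $\xi$ costs a factor of at most $e^{D\sqrt{8M/n}}\le e^{4k}$. Comparing the two bounds on $r(\xi)$ gives
\[
\lambda^{1/k}=O(k/M)=O\big(D^2/(kn)\big). \qedhere
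\]
\end{proof}

\subsection{Upper bound}

When $\lambda$ is exponentially small in $k$, a single damped falling factorial of the kind used in~\cite{KPW21} is enough. We choose the damping so that the remainder stays convex.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:quad}]
Let $M=k\lambda^{-1/k}/C_1$, where $C_1$ is a large absolute constant fixed below. If $M<8k$, then $\lambda^{1/(2k)}=\Omega(1)$, and the bound follows from~\eqref{eq:convex} and Theorem~\ref{thm:main}. So assume $M\ge8k$, and put
\[
S=S_M,\qquad\nu=k+4,\qquad A(z)=\ff z{k+2}\,S(z)^\nu .
\]
For $z\in[0,n]$ and $l\in\{0,1,2\}$, the product rule and Lemma~\ref{lem:fejer} give
\[
\big|(\ff z{k+2})^{(l)}\big|\le(k+2)^l(z+M)^{k+2-l},\qquad \big|(S^\nu)^{(l)}\big|\le(2\nu/M)^lS^{k+2},\qquad (z+M)S\le2M .
\]
By Leibniz's rule, $|A''|\le(k+2+4\nu)^2(2M)^k=(5k+18)^2(2M)^k$ on $[0,n]$.

Let $c^*=\lambda2^\nu/k!$. Using $k!\ge(k/e)^k$ and the definition of $M$,
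\[
c^*|A''|\le16(5k+18)^2(4e/C_1)^k\le2
\]
for all $k\ge1$, once $C_1$ is large enough. Thus $F-cA$ is convex on $[0,n]$ for every $c\in[0,c^*]$.

On $[k,k+1]$ we have $S\ge1-2(k+1)/M\ge1/2$ and $\ff zk\ge k!$. Therefore $-c^*A\ge\lambda|f_k|$ there, and~\eqref{eq:convex} gives $F-c^*A\ge0$ on $[k,k+1]$. Let $c$ be the least number in $[0,c^*]$ such that $F-cA\ge0$ on $[k,k+1]$. Note that $c>0$.

For $0\le c'<c$, the convex function $F-c'A$ is nonnegative at $k$ and $k+1$ and negative somewhere between them. It is therefore nonnegative on $[0,n]\setminus(k,k+1)$. Letting $c'\to c$ shows that $F-cA\ge0$ on all of $[0,n]$.

Finally, write $F=(F-cA)+c\,\ff z{k+2}S^\nu$ and apply Lemma~\ref{lem:certify} with $j=0$ to $F-cA$ and to $S^\nu$. This gives
\[
\sosdeg(F)=O\big(k+\nu\sqrt{n/M}\big)=O\big(k+\lambda^{1/(2k)}\sqrt{kn}\big). \qedhere
\]
\end{proof}

\section{Proof complexity: the set cover instance}\label{sec:cover}

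Let $n\ge4$ and $c_j(x)=|x|-x_j-1$. The minimum of $|x|$ over the hypercube subject to $c_1,\ldots,c_n\ge0$ is~$2$. Up to an additive constant, the sos rank is the least $d$ for which there is an identity $|x|-2=s_0+\sum_js_jc_j$ on the hypercube with all $s_j$ of sos degree at most $d$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The lower bound is due to Kurpisz~\cite{K19}. For the upper bound write $z=|x|$. On the hypercube,
\[
\sum_jx_j^2c_j=z(z-2),\qquad\sum_j(1-x_j)^2c_j=(n-z)(z-1).
\]
Let $\sigma(z)=S_1(z-1)^2$ and $\tau(z)=(z-2)^2S_1(z)^4/(2n)$, and take $s_j=x_j^2\sigma+(1-x_j)^2\tau$ for $j\ge1$. These have sos degree $O(\sqrt n)$. The remaining term is
\[
s_0=z-2-z(z-2)\sigma(z)-(n-z)(z-1)\tau(z),
\]
which vanishes at $z=0,1,2$. For real $z\in[3,n]$, Lemma~\ref{lem:fejer} gives
\[
\frac{s_0}{z-2}\ge1-\frac z{(z-1)^2}-\frac1{2z^2}>0 .
\]
Applying Fact~\ref{fact:ML} to $s_0/\ff z3$ on $[3,n]$, we obtain $s_0=\ff z3\,\sigma_0+\ff z4\,(n-z)\,\sigma_1$, where $\sigma_0,\sigma_1$ are sums of squares of degree $O(\sqrt n)$. Since $n-z=\sum_i(1-x_i)^2$ on the hypercube, $s_0$ has sos degree $O(\sqrt n)$.
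\end{proof}

\section{Future work}

Our results leave the following questions open.
\begin{itemize}
\item What is the true second-order term in Theorem~\ref{thm:main}? For fixed $k$ our error term is as large as the main term, so we do not obtain the limit of $\sosdeg(f_k)/\sqrt n$.
\item For fixed $\eps$ and large $\min\{k,n-k\}$, we place the leading constant of $\sosdeg_\eps(f_k,\ell_\infty)$ between $1-O(e^{-1/(13\eps)})$ and $1$. Is it $1-e^{-\Theta(1/\eps)}$?
\item Is there a formula like that of Theorem~\ref{thm:quad} for every nonnegative symmetric function? Theorem~\ref{thm:general} gives matching bounds only when $\Delta+\log(1/\gamma)$ is small compared with $\sqrt\kappa$.
\end{itemize}

\end{document}
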